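# The Littlewood–Offord problem in high dimensions for balls of every radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed dimension $d$ and radius $\Delta$, and all large $n$, we give an exact formula for the largest probability that a random signed sum of $n$ vectors of length at least one in $\mathbf R^d$ lies in a ball of radius $\Delta$. The formula is a maximum over a finite list that does not depend on $n$. For a set of radii of density one it equals Erdős's bound with $n$ replaced by $n-m$, where $m$ is a geometric constant that we compute in the plane. We also show that the set of radii excluded from this simpler formula has, in the plane, the right order of width.

## 1. Introduction

Let $v_1,\dots,v_n\in\mathbf R^d$ have length at least one, let $\xi_1,\dots,\xi_n$ be independent uniform signs, and put
$$X:=\xi_1v_1+\dots+\xi_nv_n .$$
The problem of Littlewood and Offord [10] asks for
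$$p_d(n,\Delta):=\sup \mathbf P(X\in B),$$
where the supremum runs over all such vectors and all closed balls $B$ of radius $\Delta$. We regard $d$ and $\Delta$ as fixed and $n$ as large. Unless stated otherwise, the constants in $O(\cdot)$ and $\ll$ depend on $d$ and $\Delta$ only.

Let $S(n,s)$ be the sum of the $s$ largest binomial coefficients $\binom ni$, and write
$$s:=\lfloor\Delta\rfloor+1,\qquad r:=\sqrt{\Delta^2-(s-1)^2},\qquad q(n):=2^{-n}S(n,s).$$
On the line the answer has been known since 1945.

**Theorem 1.1** (Erdős [3]). $p_1(n,\Delta)=q(n)$.

Kleitman [9] proved the same identity in every dimension when $\Delta<1$. We therefore assume from now on that $d\ge2$ and $\Delta\geq1$. In this range the asymptotic answer is due to Frankl and Füredi.

**Theorem 1.2** (Frankl–Füredi [5]). $p_d(n,\Delta)=(1+o(1))q(n)$.

The factor $1+o(1)$ cannot always be dropped. As Kleitman and Frankl–Füredi noticed (see [13, §1]), for $r>1$ one does better than $q(n)$ with $n-1$ copies of $e_1$ and one copy of $e_2$. Frankl and Füredi conjectured that there is no improvement when $r<1$. They proved this in part, and Tao and Vu proved it in full.

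**Theorem 1.3** (Tao–Vu [13]). *If $r<1$ and $n$ is large, then $p_d(n,\Delta)=q(n)$.*

The radii with $r<1$ occupy only about $1/(2s)$ of the interval $[s-1,s)$. To our knowledge the exact value of $p_d(n,\Delta)$ for large $n$ has not been determined for any other radius. Our main theorem covers all radii.

A *core of size $M$* is a function $J:\{-1,1\}^M\to\mathbf Z$, with all values of the same parity, for which there are vectors $u,v_1,\dots,v_M\in\mathbf R^d$ of length at least one and a ball $B$ of radius $\Delta$ such that
$$\sum_{i=1}^M\sigma_iv_i-J(\sigma)u\pm(s-1)u\in B\qquad\text{for all }\sigma\in\{-1,1\}^M. \tag{1}$$
Adding an integer to a core gives another core, since $B$ may be translated. We say that $J$ *matches* $n$ if its values are congruent to $n-M+s-1$ modulo $2$.

Let $T_N$ be a sum of $N$ independent signs, let $\sigma$ be uniform and independent of $T_N$, and put
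$$P_J(n):=\mathbf P\big(|T_{n-M}+J(\sigma)|\le s-1\big).$$
For a matching core this is $2^{-n}$ times a sum of $s2^M$ binomial coefficients. Taking $v_1,\dots,v_M$ together with $n-M$ copies of $u$ shows that $p_d(n,\Delta)\ge P_J(n)$.

**Theorem 1.4.** *For every $d$ and $\Delta$ there is a constant $K$ such that, for all large $n$,*
$$p_d(n,\Delta)=\max_J P_J(n),$$
*where $J$ runs over the cores matching $n$ with $M\le K$ and $\max|J|\le K$. Moreover, if $\mathbf P(X\in B)\ge q(n)$, then after changing the signs of some $v_i$ there is a vector $u$ with $\sum_i|v_i-u|^2=O(1)$.*

Thus the supremum is attained with all but boundedly many vectors equal. On each parity class of $n$, the ratio of $P_J(n)$ to $2^{-n}\binom n{\lfloor n/2\rfloor}$ is a rational function of $n$. Hence one core is optimal for all large even $n$, and one for all large odd $n$. The constant $K$ is effective, and for algebraic $\Delta$ the solvability of (1) is decidable by Tarski's theorem. The eventual formula for $p_d(n,\Delta)$ can then be computed in finitely many steps.

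For most radii we can identify the optimal core. Let $m=m_d(\Delta)$ be the largest number of unit vectors $v_1,\dots,v_m\in\mathbf R^d$ such that
$$|(s-1)e_1\pm v_1\pm\dots\pm v_m|\le\Delta\qquad\text{for all choices of signs}. \tag{2}$$
Averaging the square of (2) gives $m\le r^2$, and taking $v_1=e_2$ shows that $m\geq1$ when $r\ge1$. So $m=0$ exactly when $r<1$.

**Theorem 1.5.** *For every $d$ there is $\Delta_0(d)$ with the following property. Suppose that either*

*(i) $\Delta-\lfloor\Delta\rfloor<1/2$, or*

*(ii) $\Delta\ge\Delta_0(d)$ and $s-\Delta\ge6/\sqrt\Delta$.*

*Then for all large $n$,*
$$p_d(n,\Delta)=2^{-(n-m)}S(n-m,s). \tag{3}$$

Theorem 1.3 is the case $m=0$, since $r<1$ implies (i). The definition of $m$ is a weighted form of the problem of large signed sums, or $\ell_1$-polarization; see Ambrus and Nietert [1] and Jiang, Lim and Parvatikar [8]. We shall see that
$$m_d(\Delta)=(1+o(1))\,r/\mu\qquad\text{as }r\to\infty\text{ with $d$ fixed}, \tag{4}$$
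where $\mu$ is the mean of $|\omega_1|$ over the unit sphere of $\mathbf R^{d-1}$. For complex numbers, the original setting of Littlewood and Offord, we have more.

**Theorem 1.6.** *(a) For every $\Delta\geq1$,*
$$m_2(\Delta)=\left\lfloor\frac{\arccos((s-1)/\Delta)}{\arcsin(1/\Delta)}\right\rfloor .$$
*(b) There are arbitrarily large $\Delta$ with $s-\Delta\ge1/(15\sqrt\Delta)$ for which $p_2(n,\Delta)>2^{-(n-m)}S(n-m,s)$ for all large $n$.*

So in the plane the order $\Delta^{-1/2}$ in Theorem 1.5 is best possible, and the general cores of Theorem 1.4 are really needed. For radii outside (i) and (ii) we have the finite formula of Theorem 1.4 but no closed form. We do not estimate how large $n$ must be.

In the next section we deduce Theorems 1.5 and 1.6 from Theorem 1.4. The last two sections prove Theorem 1.4.

## 2. Proof of Theorems 1.5 and 1.6

Assume Theorem 1.4. For bounded $j\equiv N\pmod 2$, Stirling's formula gives
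$$\mathbf P(T_N=j)=\sqrt{\frac2{\pi N}}\Big(1-\frac{1+2j^2}{4N}+O(N^{-2})\Big). \tag{5}$$
Hence, for a fixed core $J$ of size $M$ that matches $n$,
$$P_J(n)=s\sqrt{\frac2{\pi n}}\Big(1+\frac{M-\mathbf EJ^2-(2s^2+1)/6}{2n}+O(n^{-2})\Big). \tag{6}$$
In particular, Theorem 1.4 improves the $o(1)$ in Theorem 1.2 to $O(1/n)$.

By (2), the constant functions $0$ and $1$ on $\{-1,1\}^m$ are cores. The one that matches $n$ has $P_J(n)=q(n-m)$. This gives the lower bound in (3), for every radius.

For the upper bound, let $J$ attain the maximum in Theorem 1.4. There are only finitely many candidates, so for large $n$ we get from (6) that $M-\mathbf EJ^2\ge m-1$. Put $\widehat J(i):=\mathbf E\,\sigma_iJ(\sigma)$. Bessel's inequality then gives
$$\gamma:=\sum_{i=1}^M\big(1-\widehat J(i)^2\big)\ge m-1. \tag{7}$$
We will show that $J$ is affine, and that affine cores obey the bound (3).

### The lens

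Take $u,v_i,B$ as in (1), and let $c$ be the centre of $B$. Write
$$t:=|u|,\qquad e:=u/t,\qquad \theta:=\Delta-(s-1),\qquad \delta:=1-\theta.$$
Then $1\le t\le\Delta/(s-1)$. Decompose
$$v_i=a_ie+w_i,\qquad \sum_i\sigma_iv_i-J(\sigma)u-c=x_\sigma e+y_\sigma,\qquad w_i,y_\sigma\in e^\perp .$$
By (1), each point $x_\sigma e+y_\sigma$ lies in the symmetric convex lens
$$L:=\{xe+y:\ y\in e^\perp,\ x^2+2(s-1)|x|+|y|^2\le r^2\}.$$
In particular $|x_\sigma|\le\theta$. Up to a rotation, (2) says that all signed sums of $m$ unit vectors lie in $L$.

Let $D_i(\sigma)$ be half the change in $J$ when $\sigma_i$ moves from $-1$ to $1$. It is an integer, its mean is $\widehat J(i)$, and
$$|a_i-tD_i(\sigma)|\le\theta. \tag{8}$$
Let $H$ be the set of $i$ with $D_i\equiv0$, and let $W$ be the set of $i$ for which $D_i$ is not constant.

Fix the signs outside $H$. Then $J$ does not depend on the remaining signs, so a translate of the set of signed sums of $(v_i)_{i\in H}$ lies in $L$. By symmetry and convexity, these signed sums themselves lie in $L$. They stay there when the $v_i$ are shortened to unit vectors. Thus $|H|\le m$.

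If $W$ is empty, then $J$ is affine with integer coefficients, and at most $m$ of its linear coefficients vanish. Up to a constant, $T_{n-M}+J$ is then a signed sum of at least $n-m$ nonzero integers. Conditioning on any surplus signs and applying Theorem 1.1 gives $P_J(n)\le q(n-m)$.

It therefore suffices to show that $W=\emptyset$. If $i\in W$, then (8) holds for two different integers, so $2\theta\ge t\geq1$. This settles case (i). In general the two integers are consecutive and $a_i/t$ lies between them, so
$$\alpha_i:=\operatorname{dist}(a_i,t\mathbf Z)\ge t-\theta\ge\delta\qquad(i\in W). \tag{9}$$

### Proof of (4)

For vectors $w_i\in e^\perp$ indexed by a set $A$, let
$$R(A):=\max_{\omega\in e^\perp,\ |\omega|=1}\ \sum_{i\in A}|w_i\cdot\omega|$$
be the largest length of a signed sum. Averaging over $\omega$ gives
$$R(A)\ge\mu\sum_{i\in A}|w_i|. \tag{10}$$
On the other hand, $k$ equidistributed unit vectors have $R=(\mu+o(1))k$. Any unit vectors in $e^\perp$ with $R\le r$ have all their signed sums in $L$. Hence $m\ge(1-o(1))r/\mu$.

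Conversely, suppose that vectors $a_ie+w_i$ of length at least one have all their signed sums in $L$. Then $\sum|a_i|\le\theta<1$ and $|w_i|\ge1-|a_i|>0$. Consequently,
$$\text{replacing each $w_i$ by $w_i/|w_i|$ increases $R$ by at most $1$.} \tag{11}$$
With (10) this gives $m\le(r+1)/\mu$, which proves (4).

### Case (ii)

In this subsection, asymptotic notation refers to $\Delta\to\infty$ and its constants depend only on $d$. We may assume that $\theta\ge1/2$, so that $s-1\le r^2\le2s-1$. Put $\lambda:=(s-1)/r$. For large $\Delta$ we have
$$\lambda\ge r/3,\qquad\lambda\delta\ge4 .$$
A point $xe+y$ of $L$ satisfies $2(s-1)|x|\le r^2-|y|^2\le2r(r-|y|)$, that is,
$$|y|+\lambda|x|\le r. \tag{12}$$

We claim that for every $A\subseteq W$ with $\sum_{i\in A}\alpha_i\le t/2$,
$$R(A^c)+\lambda\sum_{i\in A}\alpha_i\le r, \tag{13}$$
where the complement is taken in $\{1,\dots,M\}$. Choose $\omega$ attaining $R(A^c)$, with $c\cdot\omega\le0$. Choose $\sigma$ so that $\sigma_iw_i\cdot\omega\ge0$ for $i\notin A$ and $\sigma_ia_i\in\alpha_i+t\mathbf Z$ for $i\in A$. Let $\sigma'$ be $\sigma$ with the signs in $A$ reversed. Then
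$$|y_\sigma|+|y_{\sigma'}|\ge2R(A^c),\qquad x_\sigma-x_{\sigma'}\in2\sum_{i\in A}\alpha_i+2t\mathbf Z.$$
The second relation gives $|x_\sigma|+|x_{\sigma'}|\ge2\sum_{A}\alpha_i$. Adding (12) at $\sigma$ and at $\sigma'$ proves the claim.

Now suppose that $W\neq\emptyset$. We contradict (7) in two cases.

*First case: $\sum_{i\in W}\alpha_i\le1/4$.* By (9) and (13),
$$R(H)\le R(W^c)\le r-4|W|.$$
Normalize the $w_i$ with $i\in H$ as in (11), and add $4|W|-1$ arbitrary unit vectors of $e^\perp$. The resulting family has $R\le r$, so $m\ge|H|+4|W|-1$. An index outside $H\cup W$ has $|\widehat J(i)|\ge1$. Hence $\gamma\le|H|+|W|\le m-2$, a contradiction.

*Second case: $\sum_{i\in W}\alpha_i>1/4$.* Choose $A\subseteq W$ with $1/4\le\sum_A\alpha_i\le t/2$ as follows. If some $\alpha_i\ge1/4$, take that index alone. Otherwise add indices until the sum first reaches $1/4$. By (9),
$$|A|\le1+\frac1{4\delta}\le \frac r{24}+O(1).$$
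By (13) and (10),
$$\sum_{i\notin A}|w_i|\le\frac{11r}{12\mu}. \tag{14}$$

If $|a_i|>\theta$, then by (8) the integer $D_i$ is never zero and always has the sign of $a_i$. Such an index contributes at most $0$ to $\gamma$. Let $I:=\{i\notin A:|a_i|\le\theta\}$. For $i\in I$ we have $|w_i|^2\ge1-\theta^2\ge\delta$, so (14) gives $|I|=O(r^{3/2})$.

Put $b_i:=\mathbf E\,\sigma_ix_\sigma$. Then $\widehat J(i)=(a_i-b_i)/t$, and $\sum b_i^2\le1$ by Bessel's inequality. For $i\in I$ we have $1-a_i^2\le\min(1,|w_i|^2)\le|w_i|$, and so
$$1-\widehat J(i)^2\le(1-a_i^2)+(t^2-1)+2|b_i|\le|w_i|+\frac3{s-1}+2|b_i| .$$
Summing, and using $\mu\le1$, we obtain
$$\gamma\le|A|+\frac{11r}{12\mu}+\frac{3|I|}{s-1}+2\sqrt{|I|}\le\Big(\frac{23}{24}+o(1)\Big)\frac r\mu .$$
By (4), this contradicts (7) for large $\Delta$. Theorem 1.5 is proved. $\square$

### Proof of Theorem 1.6(a)

We must show that $k\ge1$ unit vectors in the plane can satisfy (2) if and only if
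$$\arcsin\frac{s-1}\Delta+k\arcsin\frac1\Delta\le\frac\pi2. \tag{15}$$
(The analogous statement with all lengths equal is in [1].)

Condition (2) says that the convex polygon
$$Z:=[-(s-1)e_1,(s-1)e_1]+\sum_{i=1}^k[-v_i,v_i]$$
lies in the disc of radius $\Delta$ about the origin. It is not a segment, because $s-1+k>\Delta$. If we allow straight angles, its boundary has two sides of length $2(s-1)$ and $2k$ sides of length $2$.

Move each vertex along an outer normal until it meets the circle. The cyclic order is preserved. No side becomes shorter, because the nearest-point map onto $Z$ is a contraction that undoes the move. An arc whose chord has length at least $2\ell$ has angle at least $2\arcsin(\ell/\Delta)$. The angles add up to $2\pi$, which gives (15).

Conversely, if (15) holds, decrease the radius until equality holds. Lay chords of lengths $2(s-1),2,\dots,2$ consecutively along a semicircle and reflect them through the centre. Up to a rotation, the polygon obtained has the form $Z$. $\square$

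### Proof of Theorem 1.6(b)

Let $k$ be a large even integer, and put
$$s:=k(k+1)/2,\qquad\delta:=1/(10k),\qquad\Delta:=s-\delta .$$
Then $\delta\ge1/(15\sqrt\Delta)$. With absolute implied constants,
$$2(s-1)=k^2+k-2,\qquad r^2=k^2+0.9k+O(1).$$
The quotient in (a) equals $\arcsin(r/\Delta)/\arcsin(1/\Delta)=r+o(1)$, so $m=k$.

Take $u=e_1$ and $a:=(1-2\delta)/k$. Let half of $v_1,\dots,v_k$ equal $(a,\sqrt{1-a^2})$ and the other half $(a,-\sqrt{1-a^2})$. Let $v_{k+1},v_{k+2}$ be the two unit vectors $(1-2\delta,\pm w)$, so that $w=O(k^{-1/2})$. Put $J_0:=\sigma_{k+1}+\sigma_{k+2}$ and
$$(x,y):=\sum_i\sigma_iv_i-J_0u,\qquad\text{so that}\qquad x=a\sum_{i\le k}\sigma_i-2\delta J_0 .$$
If the less frequent sign occurs $l$ times among $\sigma_1,\dots,\sigma_k$, then
$$|x|\le1+2\delta-2la,\qquad|y|\le2l+2w. \tag{16}$$

Evaluate $x^2+2(s-1)|x|+y^2$ at the bounds in (16). For $l=1$ the value is $k^2-0.8k+O(1)$, and for $l=k/2$ it is $k^2+0.4k+O(\sqrt k)$. Both are less than $r^2$. By convexity, $(x,y)\in L$ whenever $l\ge1$.

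If $l=0$ and $|x|\le1-2\delta$, the same expression is at most $k^2+0.8k+O(1)$, so again $(x,y)\in L$.

Only two sign vectors remain: those with $\sigma_1=\dots=\sigma_k=\pm1$ and $J_0=\mp2$. Define $J:=0$ at these two points and $J:=J_0$ elsewhere. At the two points,
$$\sum_i\sigma_iv_i-Ju=(\mp(1-2\delta),0)\in L.$$
Hence $J$ is a core of size $k+2$, with $\mathbf EJ=0$ and $\mathbf EJ^2=2-2^{1-k}$.

For $h\in\{0,1\}$, the core $J+h$ matches the same $n$ as the constant core $h$ of size $k$. Its value of $M-\mathbf E(J+h)^2$ is $k-h^2+2^{1-k}$, against $k-h^2$ for the constant core. By (6), $p_2(n,\Delta)>q(n-k)$ for all large $n$. $\square$

## 3. Proof of Theorem 1.4

We first show that a near-extremal configuration approximately satisfies (1). The following lemma, proved in Section 4, then turns the approximate structure into an exact bound. It is a form of Erdős's inequality for layers that need not be the largest ones.

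**Lemma 3.1.** *For all $s$ and $C$ there is $\varepsilon>0$ such that the following holds for large $N$. Let $\mathcal F$ be a family of subsets of $\{1,\dots,N\}$ with no chain of $s+1$ sets, and let $|l-N/2|\le C$. Suppose that $\mathcal F$ contains at least $(1-\varepsilon)\binom Nk$ sets of size $k$ for each $k=l+1,\dots,l+s$. Then*
$$|\mathcal F|\le\sum_{k=l+1}^{l+s}\binom Nk .$$

We also use three standard inequalities.

* *Esseen's inequality* [4], [14, Lemma 7.17]. For a ball $B$ of radius $\Delta$,
$$\mathbf P(X\in B)\ll\int_{|\zeta|\le1}\prod_i|\cos(\zeta\cdot v_i)|\,d\zeta.$$
* *The Kolmogorov–Rogozin inequality* [12], [4]. For real $a_i$ and an interval $I$ of length $2\Delta$,
$$\mathbf P\Big(\sum_i\xi_ia_i\in I\Big)\ll\Big(\sum_i\min(a_i^2,1)\Big)^{-1/2}.$$
* *The Poincaré inequality on a slice* (Diaconis and Shahshahani [2]). Let $\xi$ be uniform on $\{\xi\in\{-1,1\}^N:\sum\xi_i=j\}$, and let $\xi^{ii'}$ be $\xi$ with two coordinates exchanged. For every real function $F$,
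$$\operatorname{Var}F\le\frac1{2N}\sum_{i<i'}\mathbf E\big(F(\xi^{ii'})-F(\xi)\big)^2 .$$

Since $p_d(n,\Delta)\ge q(n)$, we only need to consider vectors $v_1,\dots,v_n$ and a ball $B$ with
$$\mathbf P(X\in B)\ge q(n)\gg n^{-1/2}. \tag{17}$$
Since $\Delta<s$, we can fix $\alpha\in(0,\pi/4)$ and $\rho\in(0,1)$ with
$$\Delta+\rho<s\cos2\alpha. \tag{18}$$
Let $B^+$ be the ball of radius $\Delta+\rho$ concentric with $B$.

### Step 1. All but boundedly many vectors lie in a narrow cone

This step adapts the combination of the Esseen and Hölder inequalities used by Tao and Vu [13, §3], which builds on Halász [7]. We apply it to two groups of unequal size.

By the pigeonhole principle there is a unit vector $e$ such that $n_1\gg n$ of the $v_i$ make an angle of at most $\alpha$ with the line $\mathbf Re$. Let $U_0$ index the vectors that make an angle of more than $2\alpha$ with this line. Put $n_2:=|U_0|$, and suppose that $n_2\geq1$.

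Apply Esseen's inequality, discard the factors outside the two groups, and apply Hölder's inequality to each group in turn. We obtain $v$ in the first group and $v'$ in the second with
$$\mathbf P(X\in B)\ll\int_{|\zeta|\le1}|\cos(\zeta\cdot v)|^{n_1}|\cos(\zeta\cdot v')|^{n_2}\,d\zeta .$$
Use $\zeta\cdot v/|v|$ and $\zeta\cdot v'/|v'|$ as coordinates, together with orthonormal coordinates on the orthogonal complement of $v,v'$. The Jacobian is at least $\sin\alpha$. Also $\int_{-1}^1|\cos ax|^k\,dx\ll k^{-1/2}$ uniformly in $a\ge1$. Hence $\mathbf P(X\in B)\ll(n_1n_2)^{-1/2}$, and (17) gives $|U_0|=O(1)$.

After changing signs, we may assume that
$$v_i\cdot e\ge\cos2\alpha\qquad(i\notin U_0). \tag{19}$$

### Step 2. Counting on chains

Let $U\supseteq U_0$ be any set of $O(1)$ indices, and put $N:=n-|U|$. Condition on the signs in $U$ being equal to some $\sigma$. For $|j|\le N$ with $j\equiv N\pmod2$, let $\mathbf P_j$ denote further conditioning on $\sum_{i\notin U}\xi_i=j$. Set
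$$f_j:=\mathbf P_j(X\in B),\qquad g_j:=\mathbf P_j(X\in B^+\setminus B),\qquad\pi_j:=\mathbf P(T_N=j),\qquad\pi^*:=\max_j\pi_j .$$

By (19), $X\cdot e$ increases by at least $2\cos2\alpha$ at each step of a maximal chain in $\{-1,1\}^N$. By (18), at most $s$ points of the chain have $X\in B^+$. Averaging over chains, as in Lubell's proof of Sperner's theorem, gives
$$\sum_j(f_j+g_j)\le s. \tag{20}$$

The conditional probability of $X\in B$ given $\sigma$ is $\sum\pi_jf_j\le s\pi^*$. By (17) and (5), its average over $\sigma$ is at least $s\pi^*(1-O(1/n))$. There are only $O(1)$ values of $\sigma$, so a lower bound of the same form holds for every $\sigma$. In other words,
$$\Big(s-\sum_jf_j\Big)+\sum_jf_j\Big(1-\frac{\pi_j}{\pi^*}\Big)=O(1/n),$$
and both terms are nonnegative.

For $j\ge0$ we have $\pi_{j+2}/\pi_j\le1-(j+1)/(N+1)$. Therefore $1-\pi_j/\pi^*\gg\min(j^2/n,1)$ for $|j|\ge2$. Together with (20), this gives, for every $\sigma$,
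$$\sum_jf_j=s-O(1/n),\qquad\sum_jg_j=O(1/n),\qquad\sum_jf_j\min(j^2,n)=O(1). \tag{21}$$

### Step 3. The vectors cluster around one point

Apply (21) with $U=U_0$ and any $\sigma$. The first and third estimates provide $j=O(1)$ with $f_j\gg1$.

Take any maximal matching of the indices outside $U_0$. Give the pair $\{i,i'\}$ the weight $\min(|v_i-v_{i'}|^2,1)$, and let $\Lambda\le N$ be the total weight. We claim that $\Lambda=O(1)$.

Under $\mathbf P_j$, call a pair *split* if its two signs differ, and let $\Lambda'$ be the total weight of the split pairs. A pair is split with probability $1/2+O(1/N)$, and two distinct pairs are both split with probability $1/4+O(1/N)$. Thus $\mathbf E\Lambda'\ge\Lambda/3$ and
$$\operatorname{Var}\Lambda'\ll\Lambda+\Lambda^2/N\ll\Lambda.$$
By Chebyshev's inequality, $\mathbf P_j(\Lambda'<\Lambda/6)\ll1/\Lambda$.

Now condition on the set of split pairs and on all signs outside them. Then $X$ is a constant plus a sum of the differences $v_i-v_{i'}$ with independent uniform signs. One of the $d$ coordinates carries weight at least $\Lambda'/d$. Applying the Kolmogorov–Rogozin inequality in that coordinate gives
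$$1\ll f_j\ll\Lambda^{-1}+\Lambda^{-1/2},$$
which proves the claim.

Averaging over all matchings, the weights of all pairs sum to $O(N)$. Hence some $u_0$ among the $v_i$ satisfies
$$\sum_{i\notin U_0}\min(|v_i-u_0|^2,1)=O(1).$$

From now on, let $U$ consist of $U_0$ and all $i$ with $|v_i-u_0|>\rho/12$. Then $M:=|U|=O(1)$, so (21) holds for this $U$ as well. Let $u$ be the average of the $v_i$ with $i\notin U$, and put $z_i:=v_i-u$. For indices outside $U$ we have
$$\sum_i z_i=0,\qquad\sum_i|z_i|^2=O(1),\qquad|z_i-z_{i'}|\le\rho/6. \tag{22}$$
Some $z_i$ has length $O(n^{-1/2})$, so $|u|\ge1-O(n^{-1/2})$.

### Step 4. Each slice is almost full or almost empty

Fix $\sigma\in\{-1,1\}^U$. Under $\mathbf P_j$ we have $X=Y_\sigma+ju+Z$, where
$$Y_\sigma:=\sum_{i\in U}\sigma_iv_i,\qquad Z:=\sum_{i\notin U}\xi_iz_i.$$
By (22) and exchangeability,
$$\mathbf E_jZ=0,\qquad\mathbf E_j|Z|^2\le2\sum_i|z_i|^2=O(1). \tag{23}$$

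Let $\phi$ be a $(3/\rho)$-Lipschitz function that equals $1$ within distance $\rho/3$ of $B$ and vanishes at distance at least $2\rho/3$ from $B$. Exchanging $\xi_i$ and $\xi_{i'}$ moves $X$ by at most $2|z_i-z_{i'}|\le\rho/3$. It can therefore change $\phi(X)$ only when $X\in B^+\setminus B$. The Poincaré inequality gives
$$f_j(1-f_j-g_j)\le\operatorname{Var}_j\phi(X)\ll\frac{g_j}N\sum_{i<i'}|z_i-z_{i'}|^2=g_j\sum_i|z_i|^2\ll g_j .$$

Summing over $j$ and using (21), we get $\sum_jf_j(1-f_j)=O(1/n)$. Put $\mathcal L_\sigma:=\{j:f_j>1/2\}$. Then
$$\sum_j|f_j-\mathbf 1_{\mathcal L_\sigma}(j)|=O(1/n). \tag{24}$$
By (21), $\mathcal L_\sigma$ has exactly $s$ elements, and each of them is $O(1)$.

### Step 5. Extracting the core

Let $j\in\mathcal L_\sigma$. The point $\mathbf E_j(X\mid X\in B)$ lies in $B$ by convexity. By (23), (24) and the Cauchy–Schwarz inequality, its distance from $Y_\sigma+ju$ is
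$$\frac{|\mathbf E_jZ\mathbf 1_{X\notin B}|}{f_j}\le2\sqrt{(1-f_j)\,\mathbf E_j|Z|^2}=O(n^{-1/2}).$$
It follows that $(\max\mathcal L_\sigma-\min\mathcal L_\sigma)|u|\le2\Delta+o(1)$. Since $|u|\geq1-o(1)$ and $\Delta<s$, the set $\mathcal L_\sigma$ consists of $s$ consecutive slices. Thus
$$\mathcal L_\sigma=\{j\equiv N\ (\mathrm{mod}\ 2):\ |j+J(\sigma)|\le s-1\}$$
for an integer $J(\sigma)=O(1)$ with $J(\sigma)\equiv N+s-1\pmod2$. Moreover,
$$\operatorname{dist}\big(Y_\sigma-J(\sigma)u\pm(s-1)u,\ B\big)=O(n^{-1/2})\qquad\text{for all }\sigma. \tag{25}$$

We have now bounded $M$ and $\max|J|$ by an effective constant $K$. As $s\ge2$, (25) shows that $u=O(1)$. It then shows that every $Y_\sigma$ lies within $O(1)$ of the centre of $B$. Hence that centre and all $v_i$ with $i\in U$ are $O(1)$. With (22), this proves the last assertion of the theorem.

There are only finitely many possible functions $J$. If one of them arises for arbitrarily large $n$, pass to a subsequence along which $u$, the $v_i$ with $i\in U$, and the centre of $B$ converge. The limiting vectors have length at least one, and (25) becomes (1). So for all large $n$, the function $J$ is a core, and it matches $n$.

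Finally, fix $\sigma$ and identify sign vectors outside $U$ with subsets of an $N$-element set. By Step 2, those with $X\in B$ form a family with no chain of $s+1$ sets. By (24), Lemma 3.1 applies to this family, and gives
$$\mathbf P(X\in B\mid\sigma)\le\sum_{j\in\mathcal L_\sigma}\pi_j.$$
Averaging over $\sigma$ yields $\mathbf P(X\in B)\le P_J(n)$. The reverse inequality $p_d(n,\Delta)\ge P_J(n)$ holds for every core, so the proof is complete. $\square$

**Remark 3.2.** Theorem 1.4 and Theorem 1.5(i) hold for any norm on $\mathbf R^d$, with lengths and balls taken in that norm. In the definition of $m$, one also maximizes over the unit vector that replaces $e_1$. In the proofs, replace the inner product with $e$ by a norming functional of $e$. In Step 1, choose the cone so narrow that this functional is at least $\beta\|v\|$ on it, for a fixed $\beta>(\Delta+\rho)/s$. The other estimates use only convexity, symmetry and the equivalence of norms.

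## 4. Proof of Lemma 3.1

We begin with the case $s=1$, that is, with an antichain $\mathcal A$ containing at least $(1-\varepsilon)\binom Nk$ sets of size $k$, where $k=N/2+O(1)$. We follow Sperner's method of replacing sets by members of their shadows. The Kruskal–Katona theorem lets us move sets away from the middle layer when there are few of them.

In Lovász's form [11, Problem 13.31], that theorem says that a family of $\binom xh$ sets of size $h$, with real $x\geq h$, has a shadow of size at least $\binom x{h-1}$. For $x\le2h-1$ we have $\binom x{h-1}\ge\binom xh$. By Hall's theorem, it follows that:

> If $\mathcal G$ is a family of at most $\binom{2h-1}h$ sets of size $h$, then its members can be assigned distinct subsets of size $h-1$.

By the LYM inequality $\sum_{A\in\mathcal A}\binom N{|A|}^{-1}\le1$, at most $\varepsilon\binom N{\lfloor N/2\rfloor}$ members of $\mathcal A$ have size different from $k$. Both $\binom{2k+1}{k+1}$ and $\binom{2(N-k)+1}{N-k+1}$ have order $2^N/\sqrt N$. If $\varepsilon$ is small enough, each of them exceeds the number of these exceptional members.

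Suppose that the largest sets of $\mathcal A$ have size $h>k$. There are at most $\binom{2k+1}{k+1}\le\binom{2h-1}h$ of them, so we may replace them by distinct subsets of size $h-1$. No new set equals or contains a retained member, since $\mathcal A$ was an antichain. No new set is properly contained in another member, since no set of size greater than $h-1$ remains. We thus obtain an antichain of the same cardinality, and the number of sets above layer $k$ has not increased.

Repeat this until no set lies above layer $k$. Then apply the same procedure to the complements, to remove the sets below layer $k$. At the end every set has size $k$, so $|\mathcal A|\le\binom Nk$.

For general $s$, define the *height* of $A\in\mathcal F$ to be the length of the longest chain in $\mathcal F$ whose top is $A$. The sets of height $i$ form an antichain $\mathcal A_i$, and $\mathcal F=\mathcal A_1\cup\dots\cup\mathcal A_s$.

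With probability at least $1-s\varepsilon$, the sets of sizes $l+1,\dots,l+s$ on a random maximal chain all belong to $\mathcal F$. In that event the set of size $l+i$ has height at least $i$. Its height is also at most $i$, since otherwise $\mathcal F$ would contain a chain of $s+1$ sets. Hence $\mathcal A_i$ contains a proportion at least $1-s\varepsilon$ of layer $l+i$.

For small $\varepsilon$, the case $s=1$ now gives $|\mathcal A_i|\le\binom N{l+i}$. Summing over $i$ proves the lemma. $\square$

## References

[1] G. Ambrus and S. Nietert, *Polarization, sign sequences and isotropic vector systems*, arXiv:1904.10360.

[2] P. Diaconis and M. Shahshahani, *Time to reach stationarity in the Bernoulli–Laplace diffusion model*, SIAM J. Math. Anal. 18 (1987), 208–218.

[3] P. Erdős, *On a lemma of Littlewood and Offord*, Bull. Amer. Math. Soc. 51 (1945), 898–902.

[4] C.-G. Esseen, *On the Kolmogorov–Rogozin inequality for the concentration function*, Z. Wahrsch. Verw. Gebiete 5 (1966), 210–216.

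[5] P. Frankl and Z. Füredi, *Solution of the Littlewood–Offord problem in high dimensions*, Ann. of Math. 128 (1988), 259–270.

[7] G. Halász, *Estimates for the concentration function of combinatorial number theory and probability*, Period. Math. Hungar. 8 (1977), 197–211.

[8] Z. Jiang, J. Lim and S. Parvatikar, *Unbalancing unit vectors*, arXiv:2609.31389.

[9] D. J. Kleitman, *On a lemma of Littlewood and Offord on the distributions of linear combinations of vectors*, Adv. Math. 5 (1970), 155–157.

[10] J. E. Littlewood and A. C. Offord, *On the number of real roots of a random algebraic equation III*, Mat. Sbornik 12 (1943), 277–286.

[11] L. Lovász, *Combinatorial Problems and Exercises*, North-Holland, 1979.

[12] B. A. Rogozin, *On the increase of dispersion of sums of independent random variables*, Theory Probab. Appl. 6 (1961), 97–99.

[13] T. Tao and V. Vu, *The Littlewood–Offord problem in high dimensions and a conjecture of Frankl and Füredi*, Combinatorica 32 (2012), 363–372; arXiv:1002.5028.

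[14] T. Tao and V. Vu, *Additive Combinatorics*, Cambridge University Press, 2006.
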